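\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_p}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Pair arithmetical equivalence for arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a Hecke character of a number field $K$. We determine when
$$L(s,\chi,K)=L(s,\eta,M)$$
for a Hecke character $\eta$ of some field $M\not\simeq K$. Li and Rudnick did this for quadratic $K$; we treat all number fields and all unitary characters. When the conjugates of $\chi$ are distinct, the condition is that its conjugates over some proper subfield form a coset of a finite group, and that $\chi$ is trivial on an explicit group of idele classes. Such an L-function of degree $n$ comes from at most $\prod_{p^m\| n}\prod_{i=1}^m(p^i+1)$ fields, and this bound is attained for every $n$. We also describe these characters up to base change, and determine the fields that carry them.
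\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fields with the same zeta function}
A number field need not be determined by its Dedekind zeta function. Gassmann \cite{Gassmann} showed that $\zeta_K=\zeta_M$ exactly when $K$ and $M$ have the same Galois closure and give the same permutation character of its Galois group. By work of Perlis \cite{Perlis}, nonisomorphic examples first occur in degree $7$. On the other hand, Cornelissen, de Smit, Li, Marcolli and Smit \cite[Theorem 10.1]{CdSLMS} proved that every number field has some Hecke character whose L-function determines the field. We ask which characters have this property.

\subsection{Equivalence of pairs}
Number fields are taken inside $\bar\Q$. A \emph{character} of $K$ is a continuous unitary character of the idele class group $C_K$, of finite or infinite order. As in Li and Rudnick \cite{LR}, we call pairs $(\chi,K)$ and $(\eta,M)$ \emph{(arithmetically) equivalent} if
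$$L(s,\chi,K)=L(s,\eta,M).$$
We call $(\chi,K)$ \emph{solitary} if this equality forces $M\simeq K$.

Let $K$ be quadratic with Galois group $\langle c\rangle$, and let $\chi\ne\chi^c$ have finite order. The main theorem of \cite{LR} says that $(\chi,K)$ is non-solitary precisely when $\chi^c/\chi$ is quadratic. Our aim is a necessary and sufficient condition with no restriction on $K$.

\subsection{Automorphic forms and earlier work}
For quadratic $K$, a non-solitary pair gives a dihedral modular form that is induced from several fields, a phenomenon discovered by Hecke. More generally, if $K/\Q$ is solvable and Galois of degree $n$, then $L(s,\chi,K)$ belongs to an automorphic representation of $\mathrm{GL}(n)$ over $\Q$ \cite{AC}, and the question is whether it also arises from a second field.

Several cases in higher degree have been studied. Katayama and Kida \cite{KK} relate coincidences between cyclic fields of prime degree to Heisenberg groups. Katayama used extraspecial groups to construct L-functions shared by $\prod_{i=1}^m(p^i+1)$ fields of degree $p^m$; see the accounts in \cite[\S1]{KY} and \cite[\S2]{KMW}. Katayama and Yoshikawa \cite{KY} classify the equivalent pairs in which the fields are Galois and linearly disjoint and the characters have prime order. Kida, Matsukawa and Watanabe \cite{KMW} treat induction from two maximal normal subgroups of a solvable group with a Camina triple. For general fields, Solomatin \cite{Sol} gives a sufficient condition for a pair to be solitary, which we recall below.

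\subsection{The results and the method}
Let $K$ have degree $n$ and Galois closure $N$. Put $G=\Gal(N/\Q)$ and $H=\Gal(N/K)$. Write $\chi_N=\chi\circ\Nm_{N/K}$, and let $\Omega$ be its $G$-orbit. We call $\chi$ \emph{regular} if $|\Omega|=n$. For quadratic $K$ this is the hypothesis $\chi\neq\chi^c$. For Galois $K$ it says that the representation induced by $\chi$ is irreducible.

A \emph{coset} will mean a set $B=\lambda\Delta$, where $\lambda$ is a character of $N$ and $\Delta$ is a finite group of characters of $N$. Its lattice of relations is
$$R(B)=\Big\{\sum_{\lambda\in B} n_\lambda[\lambda]\in\Z[B]\ :\ \sum n_\lambda=0,\ \prod\lambda^{n_\lambda}=1\Big\}.$$
For a subfield $F\subseteq K$, let $B_F$ be the orbit of $\chi_N$ under $\Gal(N/F)$. If $B_F$ is a coset, taking the coefficient of $[\chi_N]$ defines a homomorphism
$$j_F:\big(R(B_F)\otimes C_N\big)^{\Gal(N/F)}\longrightarrow C_N^H=C_K .$$

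\begin{thm}\label{main}
Let $\chi$ be a regular character of a number field $K$. The pair $(\chi,K)$ is non-solitary if and only if there is a subfield $F\subsetneq K$ such that

\textup{(i)} $B_F$ is a coset, and

\textup{(ii)} $\chi$ is trivial on the image of $j_F$.
\end{thm}

For $\chi$ of finite order, Solomatin's theorem \cite[Theorem 3]{Sol} says that a regular pair is solitary if $\Omega$ contains no coset with more than one element. (He calls regular characters Clifford characters.) Theorem \ref{main} identifies the cosets that matter, and the remaining obstruction. Condition (ii) cannot be omitted, already for quartic fields (\S\ref{quartic}). It does disappear for Galois fields, where the criterion takes the same shape as in the quadratic case.

\begin{thm}\label{galois}
Let $K/\Q$ be Galois and let $\chi$ be regular. Then $(\chi,K)$ is non-solitary if and only if there is $\sigma\neq1$ in $\Gal(K/\Q)$ such that
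$${}^\sigma\chi=\chi\cdot\delta\qquad\text{with}\qquad{}^\sigma\delta=\delta .$$
\end{thm}

For $n=2$ one always has ${}^\sigma\delta=\delta^{-1}$, so this recovers the theorem of Li and Rudnick. Our proof finds all the pairs equivalent to $(\chi,K)$, and this leads to an optimal bound for their number.

\begin{thm}\label{count}
Let $\chi$ be a regular character of a field $K$ of degree $n$. Up to conjugacy, the number of pairs equivalent to $(\chi,K)$, including itself, is at most
$$b(n)=\prod_{p^m\| n}\ \prod_{i=1}^m(p^i+1).$$
For every $n$ the bound is attained, with $b(n)$ nonisomorphic fields.
\end{thm}

Thus Katayama's examples are extremal.

In Theorem \ref{general} we remove the regularity hypothesis and give a criterion for \emph{every} pair $(\chi,K)$. Such a criterion must contain Gassmann's, which is the case $\chi=1$. It consists of the analogues of (i) and (ii) together with finitely many trace identities of Gassmann type. For fields of prime degree it becomes very simple (Theorem \ref{prime}). Theorems \ref{galois} and \ref{count} are both false without regularity (\S\ref{nonregular}). We do not know whether the bound $b(n)$ persists for non-regular characters that induce irreducible representations; these exist only for non-Galois $K$.

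As in \cite{CdSLMS} and \cite{Sol}, we view an equivalent pair as a second decomposition of the induced representation into lines. A finite Fourier transform along $M/(M\cap N)$ turns it into a decomposition defined by subfields of $N$. The obstruction to reversing this transform is a cohomology class with values in a complex torus, and Langlands' duality for tori converts it into condition (ii). For Galois $K$, condition (i) amounts to a bijective $1$-cocycle. The link between such cocycles and projective representations is due to Etingof and Gelaki \cite{EG}; see also \cite{BG}.

The paper proceeds as follows. In \S2 we prove the general criterion and Theorem \ref{main}. In \S3 we treat Galois fields and fields of prime degree, and in \S4 we prove Theorem \ref{count}. In \S5 we describe the non-solitary regular characters up to base change, and decide which pairs of fields carry equivalent characters. Examples are given in \S6.

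\section{A criterion for arbitrary number fields}

\subsection{From L-functions to representations}
We use the Weil groups $W_F\subseteq W_\Q$, as in \cite[\S1]{Tate}. They are the open subgroups of finite index in $W_\Q$. Characters of $F$ are the same as unitary characters of $W_F$. Restriction corresponds to composition with the norm, and transfer to inclusion of idele class groups. We write $\Ind_K^F$ for induction from $W_K$ to $W_F$, so that $L(s,\chi,K)=L(s,\Ind_K^\Q\chi)$. The following fact is standard.

\begin{lem}\label{Lrep}
Let $\rho,\rho'$ be finite direct sums of representations of the form $\Ind_K^\Q\chi$. Then $L(s,\rho)=L(s,\rho')$ if and only if $\rho\simeq\rho'$.
\end{lem}

\begin{proof}
By Mackey's formula $\rho\otimes\bar\rho'$ is again such a sum. The L-function of a nontrivial unitary Hecke character is finite and nonzero at $s=1$. Hence $L(s,\rho\otimes\bar\rho')$ has a pole there of order $[\rho,\rho']=\dim\Hom_{W_\Q}(\rho',\rho)$, even after finitely many Euler factors are removed. If $L(s,\rho)=L(s,\rho')$, the Frobenius eigenvalues agree at almost all primes. So $[\rho,\rho]=[\rho,\rho']=[\rho',\rho']$, and $\rho\simeq\rho'$ by semisimplicity. The converse is clear.
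\end{proof}

A \emph{frame} of a representation $\theta$ of $W_F$ is a decomposition of its space as a direct sum of lines permuted by $W_F$. The stabilizer of one of the lines is a group $W_M$, acting on it by a character $\eta$. If the lines are permuted transitively, then $\theta\simeq\Ind_M^F\eta$. For $F\subseteq N$, a \emph{Fourier frame} is a frame whose lines are permuted transitively by the subgroup $W_N$. The pairs $(\eta,M)$ attached to lines of Fourier frames are the \emph{Fourier transforms} of $\theta$. They satisfy $W_MW_N=W_F$, that is, $M\cap N=F$.

\subsection{The general criterion}
Fix any pair $(\chi,K)$. Let $S$ be the stabilizer of $\chi_N$ in $G$, let $K_0$ be its fixed field, and choose a lift $w_\sigma\in W_{K_0}$ of each $\sigma\in S$. Suppose that $(\xi,E)$ is a pair with $E\subseteq N$ and $\xi_N\in\Omega$. Conjugate it so that $\xi_N=\chi_N$. Then $K_0\subseteq E$, and we put
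$$t_\xi(\sigma)=\sum_{\substack{g\in W_{K_0}/W_E\\ g^{-1}w_\sigma g\in W_E}}\xi(g^{-1}w_\sigma g).$$
This is the trace of $w_\sigma$ on $\Ind_E^{K_0}\xi$. It does not depend on the conjugation, which is unique up to $W_{K_0}$.

A \emph{datum} consists of a subfield $F\subseteq N$ and pairs $(\chi_i,K_i)$, $1\le i\le r$, with $F\subseteq K_i\subseteq N$. We write
$$T=\Gal(N/F),\qquad \lambda_i=(\chi_i)_N,\qquad \theta=\bigoplus_i\Ind_{K_i}^F\chi_i .$$
The datum is \emph{admissible} if the following three conditions hold.

\smallskip
(A) The characters ${}^g\lambda_i$, for $1\le i\le r$ and $g\in T/\Gal(N/K_i)$, are distinct and form a coset $B\subseteq\Omega$.

(B) $\prod_i\chi_i\circ j_i=1$, where $j_i:(R(B)\otimes C_N)^T\to C_{K_i}$ takes the coefficient of $[\lambda_i]$.

(C) $\sum_i t_{\chi_i}(\sigma)=t_\chi(\sigma)$ for all $\sigma\in S$.
\smallskip

Only finitely many data satisfy (A), because $\lambda_i$ determines $\chi_i$ up to a character of $\Gal(N/K_i)$.

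\begin{thm}\label{general}
Let $\chi$ be any character of any number field $K$. The pairs equivalent to $(\chi,K)$ are exactly the Fourier transforms of the representations $\theta$ attached to admissible data. The pair $(\chi,K)$ is non-solitary if and only if there is an admissible datum with $F\not\simeq K$.
\end{thm}

We prove this in \S\ref{proofs}, after interpreting the three conditions. We begin with (C).

\begin{lem}\label{gassmann}
If all $\lambda_i$ lie in $\Omega$, then \textup{(C)} holds if and only if $\Ind_F^\Q\theta\simeq\Ind_K^\Q\chi$.
\end{lem}

\begin{proof}
Let $\xi_N=\chi_N$. The subspace of $\Ind_E^\Q\xi$ on which $W_N$ acts by $\chi_N$ is $\Ind_E^{K_0}\xi$, and it induces the whole representation. So the two representations of $W_\Q$ are isomorphic if and only if their $\chi_N$-eigenspaces are isomorphic under $W_{K_0}$. As $W_N$ acts on both eigenspaces by the same scalars, it suffices to compare the traces of the $w_\sigma$.
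\end{proof}

\subsection{Fourier frames}
Let $F\subseteq N$ and $T=\Gal(N/F)$. Let $\theta$ be a unitary representation of $W_F$ whose restriction to $W_N$ is a sum of distinct characters, forming a set $B$. Choose an eigenvector $e_\lambda$ for each $\lambda\in B$, and write
$$\theta(w)e_\lambda=c_w({}^w\lambda)\,e_{{}^w\lambda}.$$
Then $c$ is a $1$-cocycle of $W_F$ with values in $\Hom(\Z[B],\C^\times)$. On vectors $\sum f(\lambda)e_\lambda$ the action is $f\mapsto c_w\cdot{}^wf$. If $\lambda_i$ are representatives of the $T$-orbits in $B$, the stabilizer $W_{K_i}$ of $\lambda_i$ acts on $e_{\lambda_i}$ by a character $\chi_i$, and $\theta\simeq\bigoplus\Ind_{K_i}^F\chi_i$. Thus $\theta$ comes from a datum.

\begin{prop}\label{fourier}
The representation $\theta$ has a Fourier frame if and only if $B$ is a coset $\lambda\Delta$ and the restriction of $c$ to $R=R(B)$ has trivial class in $H^1(W_F,\Hom(R,\C^\times))$. In that case the Fourier frames are in bijection with
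$$Q(B,T)=\Hom(R,\C^\times)^T,$$
and for each Fourier transform $(\eta,M)$, the field $MN$ is the class field of $\Delta$ over $N$.
\end{prop}

\begin{proof}
Let $\Delta$ be the group generated by the ratios of elements of $B$. Call a line \emph{generic} if all its coordinates are nonzero. The stabilizer in $W_N$ of a generic line is $\bigcap_{\delta\in\Delta}\ker\delta$, which gives the last assertion. Its orbit is therefore finite if and only if $\Delta$ is finite, and then has $|\Delta|$ elements.

A line of a Fourier frame is generic, since its $W_N$-translates span the space. Its orbit has $|B|$ elements. So $|B|=|\Delta|$, and $B$ is a coset of $\Delta$.

Now suppose that $B$ is a coset. The $W_N$-orbit of any generic line consists of $|B|$ independent lines, because the character table of $\Delta$ is invertible. Hence the Fourier frames are the orbits of generic lines that are stable under $W_F$.

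Let $I\subset\Z[B]$ be the sublattice of degree zero, so that $I/R=\Delta$. Generic lines are parametrized by $\Hom(I,\C^\times)$. For $a\in W_N$ we have $c_a(\lambda)=\lambda(a)$, so $W_N$ acts by multiplication through the whole subgroup $\Hom(I/R,\C^\times)$. Its orbits are thus parametrized by $f\in\Hom(R,\C^\times)$, and $W_F$ acts on them by $f\mapsto c_w|_R\cdot{}^wf$. This action has a fixed point exactly when $c|_R$ is a coboundary. The fixed points then form a coset of $Q(B,T)$.
\end{proof}

Note that $c_a|_R=1$ for $a\in W_N$, so $c|_R$ is a cocycle of the finite group $T$.

\subsection{The obstruction in terms of idele classes}
Let $W=W_{N/F}$ be the quotient of $W_F$ by the closed commutator subgroup of $W_N$. It is an extension of $T$ by $C_N$, and $\theta$ factors through it. We use the following result of Langlands \cite[proof of Theorem 1]{Langlands}; see also \cite{Birkbeck}. \emph{For every $T$-module $\Lambda$ that is free of finite rank over $\Z$, the transfer}
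$$\Ver:H_1(W,\Lambda)\longrightarrow H_1(C_N,\Lambda)^T=(\Lambda\otimes C_N)^T$$
\emph{is an isomorphism.} Here the homology is that of abstract groups.

\begin{prop}\label{idelic}
Suppose that $B$ is a coset. Then $c|_R$ is a coboundary if and only if \textup{(B)} holds.
\end{prop}

\begin{proof}
Since $\C^\times$ is divisible, the natural pairing gives
$$H^1(W,\Hom(\Lambda,\C^\times))=\Hom(H_1(W,\Lambda),\C^\times).$$
Take first $\Lambda=\Z[B]$, and let $W_i\subseteq W$ be the stabilizer of $\lambda_i$. By Shapiro's lemma, $H_1(W,\Z[B])$ is generated by the cycles $z=w\otimes[\lambda_i]$ with $w\in W_i$. For these,
$$\langle c,z\rangle=c_w(\lambda_i)=\chi_i(w).$$
By the double coset formula, $\Ver z$ is supported on the orbit of $\lambda_i$, and its coefficient at $[\lambda_i]$ is the transfer of $w$ from $W_i$ to $C_N$. This transfer is the class in $C_{K_i}\subseteq C_N$ that corresponds to $w$ under reciprocity. Therefore
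$$\langle c,z\rangle=\prod_i\chi_i\big(\text{coefficient of $[\lambda_i]$ in }\Ver z\big)$$
for all $z\in H_1(W,\Z[B])$. By functoriality for $R\to\Z[B]$, the class of $c|_R$ is the character $(\prod_i\chi_i\circ j_i)\circ\Ver$ of $H_1(W,R)$. As $\Ver$ maps onto $(R\otimes C_N)^T$, this character is trivial exactly when (B) holds.
\end{proof}

\subsection{Proofs of Theorems \ref{general} and \ref{main}}\label{proofs}
Put $\rho=\Ind_K^\Q\chi$. Its restriction to $W_N$ is a sum of characters in $\Omega$.

\begin{proof}[Proof of Theorem \ref{general}]
Let $(\eta,M)$ be equivalent to $(\chi,K)$. Put $F=M\cap N$ and $\theta=\Ind_M^F\eta$. By Lemma \ref{Lrep} we have $\Ind_F^\Q\theta\simeq\rho$. So $\theta$ is contained in $\rho|_{W_F}$, and $\theta|_{W_N}$ is a sum of characters in $\Omega$. Since $W_MW_N=W_F$, the natural frame of $\theta$ is a Fourier frame, and $\theta|_{W_N}$ is induced from a character of $W_{MN}$. By Frobenius reciprocity no character occurs in it twice. Thus $\theta$ comes from a datum. This datum satisfies (A) and (B) by Propositions \ref{fourier} and \ref{idelic}, and (C) by Lemma \ref{gassmann}.

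Conversely, an admissible datum has Fourier transforms $(\eta,M)$ by the same two propositions. Each satisfies $\Ind_M^\Q\eta\simeq\Ind_F^\Q\theta\simeq\rho$.

Finally, $[M:F]=|B|$. If $|B|=1$, then $M=F$. If $|B|>1$, then $M\not\subseteq N$ and $[F:\Q]<n$, so neither $M$ nor $F$ is isomorphic to $K$. In both cases $M\simeq K$ if and only if $F\simeq K$.
\end{proof}

For regular characters we can be more precise.

\begin{prop}\label{bijection}
Let $\chi$ be regular. The conjugacy classes of pairs equivalent to $(\chi,K)$ are in bijection with the choices of a subfield $F\subseteq K$ and a Fourier frame of $\Ind_K^F\chi$. The choice $F=K$ gives $(\chi,K)$, and every other choice gives a field not isomorphic to $K$.
\end{prop}

\begin{proof}
The restriction $\rho|_{W_N}$ has no multiplicities, and its constituents are permuted transitively. So $\rho$ is irreducible, and all its frames are transitive. If $\rho\simeq\Ind_M^\Q\eta$, then $W_M$ acts by $\eta$ on exactly one line, by Frobenius reciprocity and Schur's lemma. Hence conjugacy classes of equivalent pairs correspond bijectively to frames of $\rho$.

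Take a frame and split it into $W_N$-orbits. The span of each orbit is a sum of eigenlines of $W_N$. This gives a $G$-stable partition of $\Omega\simeq G/H$. The part containing $\chi_N$ is $B_F$ for a unique $F\subseteq K$, and the corresponding orbit is a Fourier frame of $\Ind_K^F\chi\subseteq\rho$. Conversely, the $W_\Q$-translates of such a Fourier frame form a frame of $\rho$. These two constructions are mutually inverse. If $F\ne K$, then $M\cap N=F\neq M$, so $M\not\simeq K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The restriction of $\Ind_K^F\chi$ to $W_N$ is the sum of the distinct characters in $B_F$. By Propositions \ref{fourier} and \ref{idelic}, it has a Fourier frame if and only if (i) and (ii) hold. Now apply Proposition \ref{bijection}.
\end{proof}

{\bf Remark.} If $\rho$ is irreducible, every admissible datum has $r=1$. Each equivalence is then an equivalence between $(\chi,K)$ and a pair $(\chi_1,K_1)$ with $K_1\subseteq N$, followed by one Fourier transform.

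\section{Galois fields and fields of prime degree}

\subsection{Cosets of prime order}
A group that stabilizes a coset $\lambda\Delta$ acts on it by affine maps, that is, compatibly with an action on $\Delta$ by automorphisms.

\begin{lem}\label{vanish}
If $T$ acts faithfully and transitively on a coset $B$ of prime order $p$, then $H^1(T,\Hom(R(B),\C^\times))=0$. In particular \textup{(B)} is automatic.
\end{lem}

\begin{proof}
We must show that the finite group $H_1(T,R)$ vanishes. We have $T=C\rtimes T_0$, where $C=\langle\sigma\rangle$ is the group of translations and $T_0$ is a point stabilizer, of order prime to $p$.

Since $\sigma$ acts trivially on $I/R$, we have $(\sigma-1)I\subseteq R$. Both lattices have index $p$ in $I$, so $R=(\sigma-1)I\simeq I$ as $C$-modules. Thus $H_1(C,R)\simeq H_2(C,\Z)=0$, and $H_1(T,R)$ has no $p$-part.

After inverting $p$ we have $R=I$ and $\Z[B]=I\oplus\Z$. By Shapiro's lemma, the prime-to-$p$ part of $H_1(T,R)$ is then the kernel of $T_0^{\rm ab}\to T^{\rm ab}$, which is trivial.
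\end{proof}

\subsection{Proof of Theorem \ref{galois}}
Here $N=K$. Suppose that $(\chi,K)$ is non-solitary. By Theorem \ref{main}, a subgroup $T\ne1$ of $G$ acts simply transitively on a coset $\chi\Delta$. Let $\Delta_p\neq1$ be a Sylow subgroup of $\Delta$. The cosets of $\Delta_p$ in $\chi\Delta$ are permuted by $T$, so the stabilizer $P$ of $\chi\Delta_p$ acts simply transitively on it. Hence $P$ is a $p$-group, and it fixes some $\delta\ne1$ in $\Delta_p$. The element $\sigma\in P$ with ${}^\sigma\chi=\chi\delta$ is as required.

Conversely, given $\sigma$ and $\delta$, we have ${}^{\sigma^i}\chi=\chi\delta^i$ for all $i$. Passing to a power, we may assume that $\sigma$ has prime order $p$. By regularity $\delta$ then has order $p$. For $F=K^\sigma$ the set $B_F=\chi\langle\delta\rangle$ is a coset, and (ii) holds by Lemma \ref{vanish}. \qed

\subsection{Prime degree}
The second case of the next theorem is the only place where we use the classification of finite simple groups.

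\begin{thm}\label{prime}
Let $\chi$ be any character of a field $K$ of prime degree $p$. Then $(\chi,K)$ is non-solitary if and only if either

\textup{(a)} $\Omega$ is a coset with $p$ elements, or

\textup{(b)} $|\Omega|=1$, and $\zeta_K=\zeta_M$ for some field $M\not\simeq K$.
\end{thm}

\begin{proof}
We have $|\Omega|=p$ or $1$. In the first case, apply Theorem \ref{main} and Lemma \ref{vanish}.

Let $|\Omega|=1$. By Theorem \ref{general}, every pair equivalent to $(\chi,K)$ or to $(1,K)$ has its field $M$ inside $N$. If $M\not\simeq K$, then $H$ and $H'=\Gal(N/M)$ are nonconjugate subgroups of index $p$. By the classification of permutation groups of prime degree \cite{Feit,Guralnick}, there are two possibilities:

\smallskip
(1) $G=\mathrm{PSL}_2(11)$ and $H\simeq H'\simeq A_5$;

(2) $\mathrm{PSL}_d(q)\le G\le\mathrm{P\Gamma L}_d(q)$ with $d\ge3$, and $H,H'$ are the stabilizers of a point and a hyperplane.
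\smallskip

In both the two permutation characters agree, so $\zeta_K=\zeta_M$. It remains to show that in these cases $M$ carries a character equivalent to $\chi$.

The obstruction to extending the invariant character $\chi_N$ to $W_\Q$ lies in $H^2(G,\C^\times)$. It vanishes on $H$, and on a Sylow $p$-subgroup, which is cyclic. Hence it is zero. After twisting by a character of $\Q$, we may therefore regard $\chi$ as a character of $H$. In case (1) it is trivial, and we are done.

In case (2), take the point outside the hyperplane. Then $H=U\rtimes D$ and $H'=U'\rtimes D$, where $D=H\cap H'$ and $U,U'$ are the unipotent radicals. Since $U=[U,D]$, the character $\chi$ is trivial on $U$. Let $e_U,e_{U'}$ be the averaging idempotents. Howlett and Lehrer \cite{HL} show that right multiplication by $e_{U'}$ is an isomorphism $\C[\mathrm{SL}_d(q)]e_U\to\C[\mathrm{SL}_d(q)]e_{U'}$. Extending scalars to $\C[G]$ gives an isomorphism $\C[G]e_U\to\C[G]e_{U'}$ that commutes with the right action of $D$. Taking eigenspaces for $D$ gives $\Ind_H^G\chi\simeq\Ind_{H'}^G\eta$, where $\eta$ is the inflation of $\chi|_D$.
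\end{proof}

\section{The number of equivalent pairs}

\subsection{Counting Fourier frames}
The definitions of $R(B)$ and $Q(B,T)$ make sense for any principal homogeneous space $B$ under a finite abelian group $\Delta$, with a finite group $T$ acting by affine maps. Call $f:B\to\C^\times$ \emph{affine} if $f(\delta x)=\psi(\delta)f(x)$ for some character $\psi$ of $\Delta$, its \emph{linear part}. The affine functions are those that are trivial on $R(B)$. So $Q(B,T)$ consists of the functions $f$ such that $f(tx)/f(x)$ is affine for all $t\in T$, taken modulo affine functions.

\begin{lem}\label{Qbound}
If $T$ is transitive on $B$, then $|Q(B,T)|\le\prod_{p^k\|\,|B|}p^{k(k+1)/2}$.
\end{lem}

\begin{proof}
The group $Q(B,T)$ is dual to the group of coinvariants $R(B)_T$, which is finite by transitivity. Fix a prime $p$, and let $B'$ be the quotient of $B$ by the prime-to-$p$ part of $\Delta$. After localizing at $p$, the lattice $R(B)$ is the full preimage of $R(B')$ under $\Z_{(p)}[B]\to\Z_{(p)}[B']$. The kernel of this map is induced from the degree zero part of $\Z_{(p)}[\Phi]$, where $\Phi$ is a fibre. The stabilizer of $\Phi$ is transitive on it, and $p\nmid|\Phi|$, so this kernel has no coinvariants. Hence $R(B)_T$ and $R(B')_T$ have the same $p$-part. A Sylow $p$-subgroup of $T$ is still transitive on $B'$. We may therefore assume that $|B|=p^k$ and that $T$ is a $p$-group.

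We use induction on $k$, the case $k=0$ being trivial. Choose a $T$-stable subgroup $\Delta_1$ of index $p$ in $\Delta$, and a $\Delta_1$-orbit $B_1$. The stabilizer $T_1$ of $B_1$ is normal of index $p$ in $T$, and is transitive on $B_1$. It suffices to show that the restriction map $Q(B,T)\to Q(B_1,T_1)$ has kernel of order at most $p^k$.

An affine function on $B_1$ has exactly $p$ affine extensions to $B$. So each class in the kernel has exactly $p$ representatives $f$ with $f|_{B_1}=1$. Fix $t\in T\setminus T_1$. Such an $f$ is determined by the affine function $a(x)=f(tx)/f(x)$, and
$$\prod_{i=0}^{p-1}a(t^ix)=f(t^px)/f(x)=1\qquad(x\in B_1).$$
There are $p^k$ possible linear parts, and for each of them this identity leaves at most $p$ choices of $a$. Thus there are at most $p^{k+1}$ functions $f$, and at most $p^k$ classes.
\end{proof}

\subsection{Counting blocks}
A \emph{block} of a transitive action is a part of an invariant partition. We write $\gb mk$ for the Gaussian binomial coefficient.

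\begin{lem}\label{blocks}
Let a finite group act transitively on a set of $p^mu$ points, where $p\nmid u$. A given point lies in at most $u\gb mk$ blocks of size $p^k$.
\end{lem}

\begin{proof}
Suppose first that the group is a $p$-group $P$, with point stabilizer $P_0$. We count the subgroups $J\supseteq P_0$ with $[J:P_0]=p^k$, by induction on $m$. We may assume $1\le k\le m$. Choose $P_1\supseteq P_0$ of index $p$ in $P$, and $g\notin P_1$. If $J\not\subseteq P_1$, then $J$ is determined by $J_1=J\cap P_1$ together with $J\cap gP_1$, which is one of the $p^{m-k}$ cosets of $J_1$ in $gP_1$. So the number of $J$ is at most
$$\gb{m-1}{k}+p^{m-k}\gb{m-1}{k-1}=\gb mk .$$

In general let $P$ be a Sylow $p$-subgroup. In any transitive action of the whole group, the shortest $P$-orbits have length equal to the $p$-part of the degree. So an invariant partition into blocks of size $p^k$ contains a $P$-orbit of $p^{m-k}$ blocks. Their union has $p^m$ points, and must be a single $P$-orbit. There are at most $u$ such orbits, and the partition is determined by the $P$-invariant partition it induces on this one. The first case now gives the bound.
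\end{proof}

\subsection{Proof of Theorem \ref{count}}
By Propositions \ref{bijection} and \ref{fourier} and Lemma \ref{Qbound}, the number of classes is at most
\begin{equation}\label{sum}
\sum_B\ \prod_{p^k\|\,|B|}p^{k(k+1)/2},
\end{equation}
where $B$ runs over the blocks of $\Omega$ that contain $\chi_N$ and are cosets.

For a set of primes $\pi$, say that two elements of $\Omega$ are $\pi$-related if their ratio has finite order divisible only by primes in $\pi$. This is a $G$-invariant equivalence relation, so the class $\Omega_\pi$ of $\chi_N$ is a block. If $p\notin\pi$, the $\pi$-classes of the points of $\Omega_p$ are distinct and lie in $\Omega_{\pi\cup\{p\}}$. It follows that $\prod_{p\mid n}|\Omega_p|\le n$. Write $n=\prod p^{m_p}$ and $|\Omega_p|=p^{a_p}u_p$ with $p\nmid u_p$. Since $|\Omega_p|$ divides $n$, we obtain
\begin{equation}\label{up}
a_p\le m_p,\qquad \prod_{p\mid n}u_p\le\prod_{p\mid n}p^{m_p-a_p}.
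\end{equation}

A block $B=\chi_N\Delta$ has order dividing $n$. It is determined by the blocks $B\cap\Omega_p=\chi_N\Delta_p$ for $p\mid n$, where $\Delta_p$ is the Sylow $p$-subgroup of $\Delta$. Apply Lemma \ref{blocks} to the stabilizer of $\Omega_p$ acting on $\Omega_p$. By the Gaussian binomial theorem and \eqref{up}, the sum \eqref{sum} is at most
$$\prod_{p\mid n}u_p\sum_{k}\gb{a_p}{k}p^{k(k+1)/2}
=\prod_{p\mid n}u_p\prod_{i=1}^{a_p}(p^i+1)
\le\prod_{p\mid n}p^{m_p-a_p}\prod_{i=1}^{a_p}(p^i+1)\le b(n).$$

For sharpness we use the Heisenberg representation, as Katayama does for prime powers. Let $A=\prod(\Z/p\Z)^{m_p}$, and choose an abelian extension of $\Q$ with group $A\times\widehat A$. Translations and multiplications by characters define an irreducible projective representation of this group on $\C^A$. Tate's theorem \cite[\S6]{Serre} states that
\begin{equation}\label{tate}
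H^2(G_F,\Q/\Z)=0
\end{equation}
for the absolute Galois group $G_F$ of any number field, acting trivially. So this projective representation lifts to a representation $\rho$ of $G_\Q$ with finite image.

A symplectic space $\F_p^{2m}$ has $\prod_{i=1}^m(p^i+1)$ maximal isotropic subspaces. Hence the commutator pairing on $A\times\widehat A$ has $b(n)$ maximal isotropic subgroups. If $M$ is the fixed field of one of them, then $[M:\Q]=n$ and $\rho(G_M)$ is abelian. By Frobenius reciprocity, $\rho\simeq\Ind_M^\Q\eta$ for any character $\eta$ occurring in $\rho|_{G_M}$. These fields are distinct and Galois, hence nonisomorphic. Each $\eta$ is regular because $\rho$ is irreducible. \qed

\section{Non-solitary characters up to base change}

\subsection{Characters of a given field}
Li and Rudnick classify the non-solitary quadratic characters of certain quadratic fields of odd class number, and compute their conductors. We do not treat conductors, but we allow all fields and all orders.

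An \emph{affine structure} on $K/F$ is a finite $G_F$-module $\Delta$, together with a simply transitive action of $\Delta$ on $X=\Hom_F(K,\bar\Q)$ that is compatible with $G_F$. By \cite{GP}, this is the same as a Hopf--Galois structure of abelian type. The group $G_N$ acts trivially on $X$ and on $\Delta$. Let $\mathcal A$ be the module of affine functions from $X$ to the group $\mu_\infty\subset\C^\times$ of roots of unity, on which $G_F$ acts trivially. Taking linear parts gives an exact sequence
$$1\longrightarrow\mu_\infty\longrightarrow\mathcal A\longrightarrow\widehat\Delta\longrightarrow1 .$$
By \eqref{tate}, every class $y\in H^1(G_F,\widehat\Delta)$ lifts to a cocycle $c'$ with values in $\mathcal A$. Evaluation at the inclusion $x_0\in X$ gives a character
$$\chi_y(g)=c'_g(x_0),\qquad g\in G_K .$$
It has finite order, and $y$ determines it up to base change from $F$. We call $y$ \emph{full} if its restriction $G_N\to\widehat\Delta$ is surjective.

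\begin{thm}\label{classification}
Let $K$ be a number field.

\textup{(I)} A regular character $\chi$ of $K$ gives a non-solitary pair if and only if
$$\chi=\chi_y\cdot(\nu\circ\Nm_{K/F})$$
for a subfield $F\subsetneq K$, an affine structure on $K/F$, a full class $y$, and a character $\nu$ of $F$.

\textup{(II)} Such regular characters exist if and only if $K$ has an affine structure over a proper subfield. In that case infinitely many fields $M$ share the L-function of some finite order regular character of $K$.

\textup{(III)} The condition in \textup{(II)} holds if $K$ has a nontrivial automorphism, or if $K\ne\Q$ has solvable Galois closure.
\end{thm}

\begin{proof}
(I) Let $(\chi,K)$ be non-solitary, and take $F$ as in Theorem \ref{main}. The bijection $X\simeq B_F$ gives an affine structure. Scale the $e_\lambda$ so that $\sum e_\lambda$ spans a line of a Fourier frame. Then every $c_w$ is affine. The linear parts form a continuous cocycle $y$ with values in the finite module $\widehat\Delta$, so $y$ comes from $G_F$. It is full by the proof of Proposition \ref{fourier}. If $c'$ lifts this cocycle, then $c/c'$ takes values in the constants, so it is a homomorphism $\nu:W_F\to\C^\times$. We get $\chi=\chi_y\cdot\nu|_{W_K}$, and this also shows that $\nu$ is unitary.

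Conversely, if $\chi$ has this form, then $\Ind_K^F\chi$ is realized on $\C^X$ by the cocycle $c'\nu$. The lines spanned by affine functions form a frame. It is a Fourier frame because $y$ is full, and Proposition \ref{bijection} applies.

(II) Necessity follows from (I). Conversely, take an affine structure on $K/F$. Over a number field, every split embedding problem with finite abelian kernel has a surjective solution \cite[\S16.4]{FJ}. Apply this to $\widehat\Delta^{\,k}\rtimes T\to T$, where $T=\Gal(N/F)$. We obtain $k$ full classes that cut out distinct extensions of $N$. By Proposition \ref{fourier} these extensions are the fields $MN$, whatever $\nu$ is. As $k$ is arbitrary, it remains to choose $\nu$ so that $\chi$ is regular.

Since $y$ is full, the stabilizer of $(\chi_y)_N$ in $T$ is $H$. Let $\ell$ be a prime not dividing the order of $\chi_y$, and let $q$ be a prime that splits completely in $N$. By the Grunwald--Wang theorem, $F$ has a character $\nu$ of order $\ell$ whose local component is nontrivial at exactly one place above $q$. The stabilizer of $\nu_N$ in $G$ is then $T$. The two orders being coprime, the stabilizer of $(\chi_y)_N\nu_N$ is the intersection of the two stabilizers, which is $H$.

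(III) In the first case, take $K/F$ cyclic and $\Delta=\Gal(K/F)$. In the second, take $F$ to be a maximal proper subfield. Then $G_F$ acts on $X$ through a primitive solvable group, and a minimal normal subgroup of such a group is abelian and simply transitive.
\end{proof}

\subsection{Two given fields}
Whether two fields have any Hecke L-function in common depends only on a finite Galois group. Frames of projective representations are defined as for linear ones.

\begin{thm}\label{twofields}
Let $K,M$ be subfields of a finite Galois extension $E/\Q$. The following are equivalent.

\textup{(a)} $L(s,\chi,K)=L(s,\eta,M)$ for some characters $\chi,\eta$.

\textup{(b)} The same holds with $\chi,\eta$ of finite order.

\textup{(c)} After $M$ is replaced by a conjugate, some subgroup $S\subseteq\Gal(E/\Q)$ containing $\Gal(E/K)$ and $\Gal(E/M)$ has a projective representation with two frames that are isomorphic, as $S$-sets, to $S/\Gal(E/K)$ and $S/\Gal(E/M)$.
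\end{thm}

\begin{proof}
Assume (a). Restricting the common induced representation to $W_E$ shows that $\chi_E$ and $\eta_E$ are conjugate, so we may assume that they are equal. Let $S$ be their stabilizer, with fixed field $K_0$. The $\chi_E$-eigenspace is both $\Ind_K^{K_0}\chi$ and $\Ind_M^{K_0}\eta$, and $W_E$ acts on it by scalars. This gives (c).

Assume (c). By \eqref{tate}, the projective representation lifts to a representation of $G_{E^S}$ with finite image. The two frames show that it is induced from a character of $K$ and from a character of $M$. This gives (b), which implies (a).
\end{proof}

\section{Examples}

\subsection{Quartic fields: condition (ii) is needed}\label{quartic}
Let $K$ be a quartic field with $G=S_4$ and discriminant $d_K$. Let $\chi$ be the quadratic character of $K(\sqrt\alpha)/K$, and suppose that it is regular. The only proper subfield of $K$ is $\Q$.

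\begin{prop}
Condition \textup{(i)} holds if and only if $\Nm_{K/\Q}\alpha\in\Q^{\times2}\cup d_K\Q^{\times2}$. The pair $(\chi,K)$ is non-solitary if and only if $\Nm_{K/\Q}\alpha\in\Q^{\times2}$.
\end{prop}

\begin{proof}
Four distinct quadratic characters form a coset exactly when their product is trivial. For $\Omega$ this means that $\Nm\alpha$ is a square in $N$, which gives the first assertion.

Assume that it holds. Then $R$ consists of the vectors $(n_1,\dots,n_4)\in\Z^4$ with sum zero whose entries all have the same parity. The Galois group acts on the square roots of the conjugates of $\alpha$ by signed permutations, and these signs form the cocycle $c$. Hence $c_g|_R$ is trivial if $g$ fixes $\sqrt{\Nm\alpha}$. Otherwise it is the nontrivial character $\phi=(-1)^{n_1}$. If $\Nm\alpha$ is a square, Proposition \ref{fourier} provides a Fourier frame.

If $\Nm\alpha\in d_K\Q^{\times2}$, a Fourier frame would give an $A_4$-invariant $f\in\Hom(R,\C^\times)$ with ${}^\tau f=\phi f$ for odd $\tau$. But $R$ is generated by the six permutations of $(1,1,-1,-1)$, and $A_4$ is transitive on them. So $f$ is $S_4$-invariant, a contradiction.
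\end{proof}

Both cases occur for every such $K$. Let $\alpha_0$ be $1$ or $P'(\vartheta)$, where $K=\Q(\vartheta)$ and $P$ is the minimal polynomial of $\vartheta$. The norm of $P'(\vartheta)$ lies in $d_K\Q^{\times2}$. Take a large prime $q$ that splits completely in the narrow Hilbert class field of $K$. Let $\beta$ be a totally positive generator of the product of two of the four primes above $q$, so that $\Nm\beta=q^2$. For $\alpha=\alpha_0\beta$, the character $\chi_N$ is ramified at some but not all primes above $q$. It is therefore not $G$-invariant, and $\chi$ is regular because $H$ is maximal in $G$.

\subsection{Fields for which every pair is solitary}
Let $G=A_n$ or $S_n$, with $n=5$ or $n\ge7$. Then $(\chi,K)$ is solitary for every $\chi$. Indeed, $|\Omega|$ is $n$ or $1$. In the first case $\Omega$ is not a coset: the $n-3$ fixed points of a $3$-cycle would form a subcoset, whereas $n-3\nmid n$. In the second case any equivalent pair has its field inside $N$, and all subgroups of index $n$ in $G$ are conjugate.

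\subsection{Characters that are not regular}\label{nonregular}
Let $m\geq2$, and let $F/\Q$ be cyclic with Galois group identified with $\F_{2^m}^\times$. Solving a split embedding problem gives a group $\{\xi_a:a\in\F_{2^m}\}\simeq\F_{2^m}$ of characters of $F$, on which the Galois group acts by multiplication. Let $\{\psi_e:e\in\F_2^k\}$ be the base change to $F$ of a group of $2^k$ real Dirichlet characters. The products $\xi_a\psi_e$ are distinct, because $[F:\Q]$ is odd and $\xi_a$ is not Galois invariant for $a\ne0$. Let $K/F$ be the class field of the $\psi_e$, and put $\chi=\xi_1\circ\Nm_{K/F}$. The field $K$ is abelian over $\Q$.

Let $\varphi:\F_2^k\to\F_{2^m}$ be a linear map whose image does not contain $1$, and let $M_\varphi/F$ be the class field of the characters $\xi_{\varphi(e)}\psi_e$. Since $\xi_a\psi_e$ is conjugate to $\xi_1\psi_e$ for $a\neq0$, we have
$$L(s,\xi_1\circ\Nm,M_\varphi)=\prod_eL(s,\xi_{1+\varphi(e)}\psi_e,F)=\prod_eL(s,\xi_1\psi_e,F)=L(s,\chi,K).$$
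Distinct maps $\varphi$ give nonconjugate pairs. Indeed, a conjugation must match the sets $\{\xi_{1+\varphi(e)}\psi_e\}$, and the term $e=0$ forces it to be trivial on $F$.

\medskip
\noindent Example 1. Take $m=2$ and $k=1$. Then $K$ is a cyclic sextic field, and $(\chi,K)$ is non-solitary since $M_\varphi\neq K$ for $\varphi\neq0$. Any $\sigma$ that moves $\chi$ also moves ${}^\sigma\chi/\chi$, so the condition of Theorem \ref{galois} has no solution with $\delta\ne1$. Allowing $\delta=1$ does not repair the statement, because $(1,K)$ is solitary.

\medskip
\noindent Example 2. Take $m=5$ and $k=2$. Then $K$ has degree $124$. There are $32^2-3\cdot32+3=931$ maps $\varphi$, while $b(124)=480$. So Theorem \ref{count} also fails without regularity.

\end{document}
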